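\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathrm R}
\newcommand{\RF}{\mathrm{RF}}

\begin{document}

\title{Tubes, finger moves and knotted punctured spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Meilhan and Yasuhara proved that non repeated Milnor invariants determine knotted punctured spheres in the $4$--ball up to link-homotopy. We give a short proof based on tubes, finger moves and a little algebra of nilpotent groups. It uses neither surface diagrams nor welded theory. It also does not assume the theorem of Bartels and Teichner that all $2$--links are link-homotopically trivial: we reprove that theorem inside dimension four, without bordism, surgery theory or concordance.
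\end{abstract}

\maketitle

\section*{Introduction}

A \emph{link-homotopy} is a deformation in which a component may cross itself, but never another component. The notion goes back to Milnor \cite{Milnor}, whose invariants were shown by Habegger and Lin \cite{HL} to classify string links up to this relation. In dimension four, Fenn and Rolfsen \cite{FR} found two disjointly immersed spheres that cannot be pulled apart, whereas Bartels and Teichner \cite{BT} proved that embedded spheres always can. Surfaces with boundary behave more like string links. Milnor invariants classify ribbon annuli in the $4$--ball \cite{ABMW}, and in fact all $2$--string links \cite{AMW}, up to link-homotopy. Audoux, Meilhan and Yasuhara \cite{AMY} extended this to \emph{knotted punctured spheres}, that is, to embedded planar surfaces in $B^4$ bounded by a fixed unlink. The purpose of this note is to give a simpler proof of their result.

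\begin{theo*}[Theorem \ref{thm:main}]
Two unions of knotted punctured spheres with the same boundary are link-homotopic if and only if their non repeated Milnor invariants agree.
\end{theo*}

The proof in \cite{AMY} has three layers. The first is the Bartels--Teichner theorem. The second is an analysis of Roseman moves and singular Roseman moves, taken from \cite{AMW}, which makes the surface ribbon. The third encodes ribbon surfaces by welded graphs through a Tube map, and classifies these graphs by the method of \cite{AM}.

We keep from \cite{AMW} the idea of viewing the surface as a $2$--link with thin tubes attached, but we never project to $3$--space. In dimension four a tube is determined by the homotopy class of its core, and this core misses Whitney disks by general position. These two remarks replace the second and third layers. The normal form they lead to is the geometric counterpart of the one given for welded graphs in \cite{AMY}.

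The first layer cannot be bypassed, since the case of disks already contains it. We give it a new proof.

\begin{theo*}[Theorem \ref{thm:BT}]
Every $2$--link is link-homotopic to a trivial one.
\end{theo*}

Bartels and Teichner construct singular slice disks in $B^5$, using spin bordism, a theorem of Bousfield and Kan, surgery and the $h$--cobordism theorem. They then prove that link concordance implies link-homotopy; see \cite{BPT} for higher dimensions. For two components there is another proof, by Schneiderman and Teichner \cite{ST}, which uses Freedman's disk embedding theorem.

Our argument runs as follows. The complement of a $2$--link has no second homology. By Krull's intersection theorem, the class $z$ of a component in a nilpotent cover of the complement of the others therefore satisfies $z=az$, with $a$ in a high power of the augmentation ideal. Geometrically, the component can be traded for a tubed sum of its own parallel copies, chosen so that its former meridian dies in Milnor's reduced group. Once this is done for all components but one, the last one is governed by ordinary homology. It can then be traded for small spheres around the tubes, and an induction concludes.

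To our knowledge this use of parallel copies is new; the tools are not. Controlling the fundamental group by finger moves is due to Casson \cite{Casson}. It is applied to reduced groups in \cite{KT,BT}, and the study of one sphere through $\pi_2$ of the resulting complement is central in \cite{ST}. The description of tubes by arcs is found in \cite{Boyle,Kamada}. The form of Krull's theorem that we need is the Artin--Rees property of nilpotent groups \cite{NG}, which Brown and Dror \cite{BD} applied to topology.

Section \ref{sec:tubes} sets up tubes and finger moves. Section \ref{sec:kps} defines Milnor invariants, checks their invariance, and derives the classification from Theorem \ref{thm:BT}. That theorem is proved in Section \ref{sec:proof}, independently of Section \ref{sec:kps}, and Krull's theorem is proved in Section \ref{sec:krull}.

\subsection*{Notation}
Manifolds are smooth and oriented, and corners are rounded without mention. We fix positive integers $\ell,m_1,\dots,m_\ell$ and an oriented unlink $U\subset S^3=\partial B^4$ with components $U_{ij}$, for $1\le i\le \ell$ and $1\le j\le m_i$. These bound disjoint disks $\Delta_{ij}\subset S^3$, with centers $p_{ij}$. Pushing the interior of $\Delta_{ij}$ slightly into $B^4$ gives a disk $D_{ij}$.

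\section{Tubes and finger moves}\label{sec:tubes}

\subsection{Colored surfaces and reduced groups}

\begin{defi}
A \emph{colored surface} is a compact surface $\Sigma$, properly and generically immersed in $B^4$ with $\partial\Sigma\subset U$, whose components carry colors in $\{1,\dots,\ell\}$, and in which different colors are disjoint. Unless colors are specified, each component has its own. A \emph{link-homotopy}, denoted by $\sim$, is a regular homotopy fixing the boundary, during which different colors stay disjoint.\footnote{Surfaces are considered up to reparametrization, so it makes no difference whether the boundary is fixed pointwise or setwise.} A \emph{$2$--link} is an embedded union of spheres. It is \emph{trivial} if these spheres bound disjoint $3$--balls.
\end{defi}

We set $\pi(\Sigma)=\pi_1(B^4\setminus\Sigma)$. This group is generated by the \emph{meridians}, which are the positively oriented boundaries of small normal disks, joined to the basepoint by arbitrary paths. We use three classical facts.
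\begin{itemize}
\item[(F1)] A generic link-homotopy is a finite sequence of ambient isotopies, of finger moves between sheets of the same color, and of their inverses, the Whitney moves. A finger move takes place near an arc, and a Whitney move near a disk \cite[Ch.~1]{FQ}.
\item[(F2)] Deleting a neighborhood of the arc of a finger move does not change $\pi(\Sigma)$. Including what remains into the complement of the new surface adds exactly one relation: the meridians at the two ends of the arc, joined along it, commute \cite{Casson}.
\item[(F3)] Two embedded spheres which are homotopic in an open subset of $\mathbb R^4$ are regularly homotopic there. This is the Smale--Hirsch theorem \cite{Smale,Hirsch}, both normal Euler numbers being zero.
\end{itemize}

\begin{defi}[\cite{Milnor}]
The \emph{reduced group} $\R(\Sigma)$ is the quotient of $\pi(\Sigma)$ in which any two meridians of the same color commute. The meridians of color $i$ generate in it an abelian normal subgroup $N_i$.
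\end{defi}

If $\Sigma^i$ denotes $\Sigma$ with the color $i$ erased, then $\R(\Sigma)/N_i=\R(\Sigma^i)$. By (F2), the moves in (F1) do not change the reduced group.

\begin{lemma}\label{lem:finger}
The group $\R(\Sigma)$ is nilpotent of class at most $\ell$. Finitely many finger moves turn $\Sigma$ into a colored surface $\Sigma^+$ for which $\pi(\Sigma)\to\pi(\Sigma^+)$ is the projection onto $\R(\Sigma)$.
\end{lemma}

\begin{proof}
An iterated commutator of $\ell+1$ meridians repeats some color $i$, so it vanishes because $N_i$ is abelian and normal. Being finitely generated and nilpotent, $\R(\Sigma)$ is finitely presented. Hence finitely many of its defining relations suffice, and (F2) realizes each of them by a finger move.
\end{proof}

By general position, these finger moves can avoid any given finite collection of arcs and spheres.

\subsection{Cords and tubes}

\begin{defi}
A \emph{cord} for $\Sigma$ is an embedded arc meeting $\Sigma\cup S^3$ only at its endpoints, and normally there. It starts at a regular interior point of $\Sigma$, whose color it takes. It ends either at another such point of the same color, or at a point $p_{ij}$ with $U_{ij}\not\subset\partial\Sigma$.

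Given a finite set $A$ of disjoint cords, thicken each one to a thin \emph{solid tube} $D^2\times[0,1]$ whose ends are small disks in $\Sigma$, or the disk $\Delta_{ij}$. We denote by $\Sigma[A]$ the surface obtained by deleting the small disks from $\Sigma$ and adding the \emph{tubes} $\partial D^2\times[0,1]$. The thickenings are required to be compatible with the orientations of $\Sigma$ and $U$.
\end{defi}

We record three standard properties; compare \cite{Boyle} and \cite[\S 7]{Kamada}.
\begin{itemize}
\item[(T1)] Up to isotopy, $\Sigma[A]$ depends only on the homotopy classes of the cords, whose ends may slide on $\Sigma$. Indeed, a generic homotopy of arcs in a $4$--manifold is an isotopy. Moreover, a thickening is a field of oriented $2$--planes in the normal $3$--plane bundle, prescribed at both ends; it is unique up to homotopy because $S^2$ is simply connected.
\item[(T2)] A cord for $\Sigma[A]$ can be slid off the solid tubes, through the disks deleted from $\Sigma$. We may thus write $\Sigma[A][A']=\Sigma[A\cup A']$.
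\item[(T3)] Since cords have codimension three, deleting the solid tubes from $B^4\setminus\Sigma$ does not change the fundamental group. Inclusion therefore defines a \emph{natural map} $\pi(\Sigma)\to\pi(\Sigma[A])$. It sends meridians to meridians. If a cord has both ends on $\Sigma$, the meridians at these ends, joined along the cord, have the same image.
\end{itemize}

\begin{lemma}\label{lem:insert}
The link-homotopy class of $\Sigma[A]$ is unchanged when a cord of color $i$ is pushed across a sheet of color $i$. More generally, it is unchanged when one inserts in this cord a loop whose class in $\R(\Sigma)$ lies in $N_i$.
\end{lemma}

\begin{proof}
As the cord crosses the sheet, its tube follows by a regular homotopy and meets only that sheet. This move inserts any meridian of color $i$, or its inverse. It remains to consider cords $A'$ obtained from $A$ by inserting a loop which is trivial in $\R(\Sigma)$. Perform the finger moves of Lemma \ref{lem:finger} away from $A\cup A'$. Then $A$ and $A'$ are homotopic as cords for $\Sigma^+$, and (T1) gives
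\[
\Sigma[A]\sim\Sigma^+[A]\sim\Sigma^+[A']\sim\Sigma[A'].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:carry}
If $\Sigma\sim\Sigma'$, then $\Sigma[A]\sim\Sigma'[A']$ for some cords $A'$ which join the same components and points $p_{ij}$ as those of $A$.
\end{lemma}

\begin{proof}
Use (F1). Ambient isotopies carry the cords along. Before a finger or Whitney move, perturb the cords so that they miss its arc or disk. This is possible since $1+2<4$ for their interiors, and $0+1<2$ for their endpoints in $\Sigma$. If the tubes are thin, the same move then applies to the tubed surface.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $O$ be a component of $\Sigma$ which bounds a $3$--ball $B$ disjoint from the other components, and let $c$ be a cord with exactly one end on $O$. If the other end is on $\Sigma$, then $\Sigma[c]\sim\Sigma\setminus O$. If it is $p_{ij}$, then $\Sigma[c]\sim(\Sigma\setminus O)\cup D_{ij}$.
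\end{lemma}

\begin{proof}
We may assume that $c$ leaves $O$ along the outward normal of $B$, and meets the interior of $B$ in finitely many points. Slide these points to $\partial B=O$ and across it, as Lemma \ref{lem:insert} allows. The union of $B$ and the solid tube is now a $3$--ball, which meets $(\Sigma\setminus O)\cup S^3$ only in the far end of the solid tube. An isotopy across this ball gives the result.
\end{proof}

\subsection{Fusions of $2$--links}

A \emph{fusion} of a colored $2$--link $P$ is a $2$--link $P[A]$, where the cords connect the spheres of each color in the pattern of a tree.

\begin{cor}\label{cor:fusion}
If a colored $2$--link $P$ is link-homotopic to a trivial one, then so is every fusion of $P$.
\end{cor}

\begin{proof}
We induct on the number of cords. By Lemma \ref{lem:carry} we may assume that $P$ is trivial. For $c\in A$, Lemma \ref{lem:cancel} shows that $P[c]$ is link-homotopic to a trivial $2$--link, and $P[A]$ is a fusion of $P[c]$ with one cord less.
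\end{proof}

The proof of the next result is deferred to Section \ref{sec:proof}.

\begin{theo}[Bartels--Teichner]\label{thm:BT}
Every $2$--link is link-homotopic to a trivial one.
\end{theo}

\section{Knotted punctured spheres up to link-homotopy}\label{sec:kps}

\begin{defi}
A \emph{union of knotted punctured spheres} is a properly embedded surface $S=S_1\sqcup\dots\sqcup S_\ell$ in $B^4$, where $S_i$ is connected, has genus zero, and has oriented boundary $U_{i1}\cup\dots\cup U_{im_i}$.
\end{defi}

\subsection{Milnor invariants}

Fix a basepoint in $S^3$, and paths $\gamma_{ij}$ in $S^3$ from it to $U_{ij}$ which meet the disks $\Delta_{kn}$ only at their endpoints. Let $x_i$ be the meridian of $U_{i1}$ reached along $\gamma_{i1}$. Let $F$ be the free group on $x_1,\dots,x_\ell$, and let $\RF$ be its largest quotient in which each $x_i$ commutes with its conjugates. Setting $x_i=1$ in $\RF$ gives a group $\RF^i$.

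\begin{lemma}\label{lem:stallings}
The map $F\to\pi(S)$ induces isomorphisms $\RF\cong\R(S)$ and $\RF^i\cong\R(S^i)$.
\end{lemma}

\begin{proof}
Cap $S$ off with the disks $D_{ij}$ in a second $4$--ball. By van Kampen's theorem, $\pi(S)$ is the group of the resulting $2$--link in $S^4$. By Alexander duality, $H_1(\pi(S))$ is free on the $x_i$ and $H_2(\pi(S))=0$. Stallings' theorem \cite{Stallings} says that a homomorphism which is bijective on $H_1$ and onto on $H_2$ is bijective on all lower central quotients. As $\RF$ and $\R(S)$ are obtained from the quotients of class $\ell$ by the same relations, they are isomorphic. Now set $x_i=1$.
\end{proof}

\begin{defi}
For $j\ge2$, the \emph{longitude} $\lambda_{ij}(S)\in\R(S^i)=\RF^i$ is the class of the loop $\gamma_{i1}\alpha\gamma_{ij}^{-1}$, where $\alpha$ is a path on $S_i$. For distinct indices $k_1,\dots,k_r\neq i$, the \emph{non repeated Milnor invariant} $\mu_S(k_1\dots k_r;i,j)$ is the coefficient of $X_{k_1}\cdots X_{k_r}$ in the reduced Magnus expansion of $\lambda_{ij}(S)$.
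\end{defi}

The choice of $\alpha$ is irrelevant: $\pi_1(S_i)$ is normally generated by the boundary circles, and these bound disks missing $S^i$. The reduced Magnus expansion sends $x_k$ to $1+X_k$, in the ring of integer polynomials in non commuting variables modulo the monomials with a repeated variable. It is injective on reduced free groups (see \cite{Darne}), so \emph{the non repeated Milnor invariants carry the same information as the longitudes}.

These are the invariants of \cite{cut,AMY}. There $\alpha$ is pushed off $S_i$ and read in $\RF$, but the coefficients without $X_i$ only see the image in $\RF^i$.

\begin{prop}\label{prop:inv}
The longitudes are invariant under link-homotopy.
\end{prop}

\begin{proof}
Follow the loop $\gamma_{i1}\alpha\gamma_{ij}^{-1}$ through the moves of (F1). Ambient isotopies cause no difficulty. A move of color $i$ changes the loop by a homotopy in the complement of $S^i$. A move of another color takes place away from the loop and from the $x_k$, and by (F2) it induces an isomorphism of the groups $\R(S^i)$ which preserves their classes.
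\end{proof}

\begin{remark}
Whether $S$ and $S'$ have equal longitudes does not depend on the paths $\gamma_{ij}$, even if these are allowed to cross the disks $\Delta_{kn}$. Indeed, in $\R(S)$ the meridian $x_{ij}$ reached along $\gamma_{ij}$ is the conjugate of $x_i$ by any lift of $\lambda_{ij}$. If the longitudes agree for one choice of paths, the isomorphism $\R(S)\cong\RF\cong\R(S')$ thus preserves all the $x_{ij}$. These generate every nilpotent quotient of $\pi_1(S^3\setminus U)$, so the isomorphism preserves the class of every loop in $S^3\setminus U$. A change of paths only multiplies meridians and longitudes by such loops.
\end{remark}

\subsection{Classification}

\begin{theo}[Audoux--Meilhan--Yasuhara]\label{thm:main}
Two unions of knotted punctured spheres bounded by $U$ are link-homotopic if and only if their non repeated Milnor invariants agree.
\end{theo}

\begin{proof}
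One implication is Proposition \ref{prop:inv}. For the other, we first bring any $S$ to a normal form.

We may assume that $S$ meets a collar $S^3\times[0,1]$ of $S^3=S^3\times\{0\}$ in $U\times[0,1]$. Replacing these annuli by the disks $\Delta_{ij}\times\{1\}$ gives a $2$--link $L$, and $S$ is obtained from $L$ by tubing along the cords $\{p_{ij}\}\times[0,1]$. By Theorem \ref{thm:BT} and Lemma \ref{lem:carry}, $S$ is link-homotopic to a trivial $2$--link $O_1\cup\dots\cup O_\ell$, tubed along one cord from $O_i$ to each $p_{ij}$. For $i=1,\dots,\ell$ in turn, Lemma \ref{lem:cancel} turns $O_i$ and its tube to $p_{i1}$ into $D_{i1}$, while Lemma \ref{lem:carry} carries the other cords along. Hence
\[
S\sim D[A],\qquad D=D_{11}\cup\dots\cup D_{\ell1},
\]
where $A$ consists of one cord $c_{ij}$ from $D_{i1}$ to $p_{ij}$ for each $i$ and each $j\ge2$.

Close $c_{ij}$ into a loop $w_{ij}$, using $\gamma_{i1}$, $\gamma_{ij}$ and paths in the disks $D_{i1}$ and $\Delta_{ij}$. The natural map $\pi(D^i)\to\pi(D[A]^i)$ preserves each $x_k$ with $k\ne i$. It sends $w_{ij}$ to a loop representing the longitude, as one sees by pushing $c_{ij}$ onto its tube. By Proposition \ref{prop:inv}, the class of $w_{ij}$ in $\R(D)/N_i=\RF^i$ is therefore $\lambda_{ij}(S)$.

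Now let $S'\sim D[A']$ have the same invariants as $S$, hence the same longitudes. By (T1) we may assume that $c_{ij}$ and $c'_{ij}$ coincide near their endpoints. Since $w_{ij}=w'_{ij}$ in $\R(D)/N_i$, the cord $c'_{ij}$ is, up to homotopy, obtained from $c_{ij}$ by inserting a loop whose class lies in $N_i$. Applying Lemma \ref{lem:insert} to each cord gives $D[A]\sim D[A']$.
\end{proof}

\section{Proof of Theorem \ref{thm:BT}}\label{sec:proof}

We begin with two observations on a connected $4$--manifold $Y$.
\begin{itemize}
\item[(H1)] Let $C\subset Y$ be a properly embedded union of arcs. A \emph{linking sphere} of $C$ is the boundary of a small normal $3$--ball, with either orientation. These $3$--balls generate $H_3(Y,Y\setminus C)$, so the linking spheres generate the kernel of $H_2(Y\setminus C)\to H_2(Y)$.
\item[(H2)] Let $Z_1,\dots,Z_r$ be disjoint embedded spheres in $Y$, with lifts $\overline Z_s$ to a connected cover. Join $\overline Z_1$ to each other $\overline Z_s$ by a generic path. These paths project to disjoint cords, and the resulting fusion is an embedded sphere in $Y$ with a lift homologous to $\sum_s\overline Z_s$.
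\end{itemize}

In the next three lemmas, $K$ is a $2$--link, $X=B^4\setminus K$, and $\overline X\to X$ is the regular cover with group $G=\R(K)$. We write $I$ for the augmentation ideal of $\Z G$.

\begin{lemma}\label{lem:replace}
If two embedded spheres $Z,Z'\subset X$ have homologous lifts to $\overline X$, then $K\cup Z\sim K\cup Z'$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the arcs of the finger moves given by Lemma \ref{lem:finger} for $K$, chosen away from $Z\cup Z'$. Let $\overline C$ be its preimage in $\overline X$. By (H1), the difference $\overline Z{}'-\overline Z$ of the given lifts is homologous in $\overline X\setminus\overline C$ to a sum of linking spheres, which we may choose with disjoint projections. By (H2), we can tube these projections to $Z$ so as to get an embedded sphere $Z''\subset X\setminus C$ with a lift homologous to $\overline Z{}'$ in $\overline X\setminus\overline C$. Linking spheres are null-homotopic in $X$, so $Z''$ is homotopic to $Z$ in $X$.

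Delete from $X$ a neighborhood of $C$, so thin that the remaining space $X_0$ contains $Z'$, $Z''$ and the projection of a homology between their lifts. Perform the finger moves in this neighborhood, and set $X^+=B^4\setminus K^+$. The inclusion $X_0\subset X^+$ induces the projection $\pi(K)\to G$. The preimage of $X_0$ in $\overline X$ is thus also its preimage in the universal cover of $X^+$. So $Z'$ and $Z''$ have homologous lifts to this universal cover, and by the Hurewicz theorem they are homotopic in $X^+$. Using (F3) twice, we get
\[
K\cup Z\sim K\cup Z''\sim K^+\cup Z''\sim K^+\cup Z'\sim K\cup Z'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixed}
For every $z\in H_2(\overline X)$ there is $a\in I^\ell$ such that $z=az$.
\end{lemma}

\begin{proof}
Replace $X$ by a homotopy equivalent finite complex. The cellular chains of $\overline X$ then form a complex $C_*$ of finitely generated free left $\Z G$--modules. Since $G$ acts trivially on $I^n/I^{n+1}$, the complex $I^nC_*/I^{n+1}C_*$ computes the homology of $X$ with constant coefficients in $I^n/I^{n+1}$. By Alexander duality this homology vanishes in degree $2$. Induction on $n$ gives $H_2(C_*/I^nC_*)=0$ for all $n$.

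Every $2$--cycle thus lies in $\partial C_3+I^nC_2$ for all $n$. In other words, inside $M=C_2/\partial C_3\supset H_2(\overline X)$ we have $z\in\bigcap_nI^nM$. By Krull's theorem (Proposition \ref{prop:krull}), $z=bz$ for some $b\in I$. Take $a=b^\ell$.
\end{proof}

Let $Z\subset X$ be an embedded sphere, with a tubular neighborhood $T=Z\times D^2\subset X$. A \emph{parallel copy} of $Z$ is a sphere $Z\times\{q\}$ in the interior of $T$, with either orientation and with the color of $Z$. Let $Z'\subset X$ be a fusion of parallel copies of $Z$; its cords may leave $T$. By (T3), there is a natural map $\pi(K\cup Z)\to\pi(K\cup Z')$, given by inclusion on the loops which avoid the interior of $T$ and the solid tubes. The next lemma is the key step.

\begin{lemma}\label{lem:cable}
Let $K\cup Z$ be a $2$--link with $\ell$ components. There is a fusion $Z'\subset X$ of parallel copies of $Z$ such that $K\cup Z\sim K\cup Z'$, and such that the natural map induces a homomorphism $\R(K\cup Z)\to\R(K\cup Z')$ which kills the meridians of $Z$.
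\end{lemma}

\begin{proof}
Let $d$ be a normal disk of $T$, and put the basepoint on the meridian $y=\partial d$. A lift of the basepoint determines a lift of $T$, hence a lift $\overline Z$ of $Z$. Apply Lemma \ref{lem:fixed} to $z=[\overline Z]$, and write
\[
a=\sum_{s=1}^r\varepsilon_sg_s\in I^\ell,\qquad \varepsilon_s=\pm1,\quad g_s\in G,\quad r\geq 1.
\]
Repetitions are allowed, so that $0$ may be written $1-1$. Take disjoint parallel copies $Z_1,\dots,Z_r$, where $Z_s$ has the orientation of $\varepsilon_sZ$, and lift $Z_s$ next to $g_s\overline Z$. By (H2) they have a fusion $Z'$ with a lift in the class $az=z$. Lemma \ref{lem:replace} gives $K\cup Z\sim K\cup Z'$.

It remains to compute $y$ in $\R(K\cup Z')$. The disk $d$ meets each $Z_s$ once, so $y=y_1^{\varepsilon_1}\cdots y_r^{\varepsilon_r}$, where $y_s$ is the meridian of $Z_s$ reached along a suitable path in $d$. Close the cord from $Z_1$ to $Z_s$ into a loop $u_s$, using these paths and paths next to $Z_1$ and $Z_s$. By (T3) we have $y_s=u_s^{-1}y_1u_s$. The cord lifts to a path from the neighborhood of $g_1\overline Z$ to that of $g_s\overline Z$, so the image of $u_s$ in $G$ is $g_1^{-1}g_s$.

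The $y_s$ lie in the abelian normal subgroup $N\subset\R(K\cup Z')$ generated by the meridians of $Z'$. The quotient by $N$ is $G$, so conjugation makes $N$ a right $\Z G$--module. In additive notation,
\[
y=\sum_s\varepsilon_s\,y_1\cdot g_1^{-1}g_s=(y_1\cdot g_1^{-1})\cdot a\ \in\ N\cdot I^\ell.
\]
Multiplying by $g-1$ amounts to taking a commutator with a lift of $g$. Hence $N\cdot I^\ell$ is generated by commutators of length $\ell+1$, which vanish by Lemma \ref{lem:finger}. So the natural map kills the meridians of $Z$ in $\R(K\cup Z')$. As it sends the meridians of $K$ to meridians of the same color, it descends to the reduced groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BT}]
We induct on the number $\ell$ of components, the case $\ell=1$ being (F3). Let $L=K\cup L_\ell$, with $K=L_1\cup\dots\cup L_{\ell-1}$.

\emph{Step 1: killing the meridians of $K$.}
Apply Lemma \ref{lem:cable} to $L_1,\dots,L_{\ell-1}$ in turn, each time in the complement of all the other current components. Only the homotopy classes of the new cords are prescribed, so by (T2) they can avoid the earlier solid tubes. The same holds for the tubular neighborhood $T_j$ used for $L_j$ if it is thin, and we take the $T_j$ disjoint. We obtain
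\[
L\sim K'\cup L_\ell,\qquad K'=P[A],
\]
where $P\subset T_1\cup\dots\cup T_{\ell-1}$ consists of parallel copies of the components of $K$. The composite $\R(L)\to\R(K'\cup L_\ell)$ of the successive homomorphisms kills the meridians of every component of $K$. Thus, for each $j<\ell$, a meridian of $L_j$ drawn on $\partial T_j$ away from the solid tubes is trivial in $\R(K'\cup L_\ell)$, and so in $\R(K')$.

\emph{Step 2: replacing the last component.}
Let $E$ be the complement in $B^4$ of the interiors of the $T_j$. We take the cords transverse to $\partial E$. Let $E_0$ be obtained from $E$ by deleting a thin neighborhood of the cords which contains the solid tubes, so that $L_\ell\subset E_0\subset B^4\setminus K'$. The group $\pi_1(E_0)\cong\pi_1(E)$ is normally generated by the meridians of Step 1. It therefore maps trivially to $\R(K')$, and $E_0$ lifts to the cover of $B^4\setminus K'$ with group $\R(K')$. By Lemma \ref{lem:replace}, we may then replace $L_\ell$ by any embedded sphere which is homologous to it in $E_0$.

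Now $H_2(E)=0$, since $E$ is the exterior of the $2$--link $K$. By (H1), $L_\ell$ is homologous in $E_0$ to a union $O$ of linking spheres of the cords, bounding disjoint $3$--balls in $E$. If this union is empty, let $O$ be the boundary of a small $3$--ball in $E_0$. Give $O$ the color $\ell$, and replace $L_\ell$ by a fusion of $O$ inside $E_0$. This shows that $L$ is link-homotopic to a fusion of the colored $2$--link $P\cup O$.

\emph{Step 3: induction.}
By Corollary \ref{cor:fusion}, it suffices to show that $P\cup O$ is link-homotopic to a trivial colored $2$--link. The induction hypothesis gives a link-homotopy from $K$ to a trivial $2$--link. Shrink the spheres of $O$ along their $3$--balls, and move them within $E$ into a collar of $\partial B^4$ which meets neither this homotopy nor the $3$--balls bounded by its end result.

The normal framing of $K$ extends along the regular homotopy, so the parallel copies $P$ can follow it. If they are first drawn close enough to $K$, they remain immersed and different colors remain disjoint. They end as parallel copies of the components of a trivial $2$--link. These bound disjoint parallel $3$--balls, because the normal framing of a $2$--sphere is unique up to homotopy. Together with $O$ they form a trivial $2$--link, as required.
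\end{proof}

\begin{remark}
Embeddedness enters through the vanishing of $H_2$ of the complement, in Lemma \ref{lem:fixed} and in Step 2. For immersed spheres each double point contributes a Clifford torus to this group, which is why the argument does not apply to the example of \cite{FR}.
\end{remark}

\section{Krull's theorem for nilpotent groups}\label{sec:krull}

The following is a known form of the Artin--Rees property \cite{NG,BD}, and the argument we include for completeness is a standard one. It relies on Hall's theorem \cite{Hall} that the integral group ring of a finitely generated nilpotent group is Noetherian.

\begin{prop}\label{prop:krull}
Let $G$ be a finitely generated nilpotent group, $I$ the augmentation ideal of $\Z G$, and $M$ a finitely generated $\Z G$--module. If $z\in\bigcap_nI^nM$, then $z\in Iz$.
\end{prop}

\begin{proof}
Suppose that $z\notin Iz$. Divide $M$ by a submodule which is maximal among those containing $Iz$ but not $z$. We may then assume that
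\[
(*)\qquad z\neq0,\quad Iz=0,\quad\text{and every nonzero submodule of $M$ contains $z$.}
\]
We claim that $(*)$ forces a power of $I$ to annihilate $M$, which contradicts $0\ne z\in\bigcap_nI^nM$.

We induct on the length of a central series of $G$ with cyclic factors, the case $G=1$ being clear. Let $c$ generate the last nontrivial term. As $c$ is central, $u=c-1$ is an endomorphism of the module $M$. The kernels of its powers stabilize, so $\ker u^r\cap\operatorname{im}u^r=0$ for some $r\ge1$. Since $z\in\ker u^r$, the submodule $\operatorname{im}u^r$ does not contain $z$, and so $u^r=0$. Next, $\ker u$ is a finitely generated $\Z[G/\langle c\rangle]$--module satisfying $(*)$, so some $I^n$ annihilates it by induction. Finally, $u^k$ embeds $\ker u^{k+1}/\ker u^k$ in $\ker u$ for each $k$. Hence $I^{nr}M=0$.
\end{proof}

\end{document}
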